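\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\mdim}{\operatorname{mdim}}
\newcommand{\Widim}{\operatorname{Widim}}
\newcommand{\htop}{h_{\mathrm{top}}}

\begin{document}

\title[Rigidity on the infinite dimensional torus]{Measure Rigidity and Mean Dimension\\ on the Infinite Dimensional Torus}
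\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the positive entropy rigidity theory of $\times 2,\times 3$ to the infinite dimensional torus $\T^{\Z^k}$. This group carries the shift, the multiplication by an integer $a\ge2$, and the linear cellular automata. Entropy refers to the joint action of the shift and $\times a$. There are three main results.
\begin{enumerate}
\item If the differences of the support of a linear cellular automaton generate $\Z^k$, then its iterates carry every ergodic measure of positive entropy to Haar measure, along a set of times of density one (Theorem~\ref{thmA}).
\item For such an automaton, Haar measure is the only jointly invariant ergodic measure of positive entropy, and the condition on the support is necessary (Theorem~\ref{thmB}). This is a Rudolph theorem for connected algebraic actions of entropy rank $k+1\ge 2$.
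\item If a closed set is invariant under the shift, $\times a$, and any linear cellular automaton multiplicatively independent of them, then its topological and metric mean dimensions coincide (Theorem~\ref{thmC}).
\end{enumerate}
\end{abstract}

\maketitle

\section{Introduction}

In 1967 Furstenberg \cite{Fur67} proved that a closed subset of the circle $\T=\R/\Z$ which is invariant under two multiplicatively independent integers is finite or equal to $\T$. The measure theoretic counterpart is known under an entropy assumption. By Rudolph \cite{Rud90} and Johnson \cite{Joh92}, Lebesgue measure is the only jointly invariant ergodic measure of positive entropy. Johnson and Rudolph \cite{JR95} and Host \cite{Hos95} strengthened this to equidistribution theorems, in which the measure is invariant under only one of the two maps. The theory was carried to higher dimensions by Katok and Spatzier \cite{KS96}, and to all finite dimensional tori and solenoids by Einsiedler and Lindenstrauss \cite{EL22}.

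All these actions have entropy rank one, that is, single elements have finite entropy. Connected algebraic actions of higher entropy rank live on infinite dimensional groups. A basic example is the ``space helmet'' of Einsiedler, Lind, Miles and Ward \cite{ELMW01}, the $\Z^3$-action defined by the ideal $\langle 1+u_1+u_2,\,u_3-2\rangle$. It is the natural extension of three commuting maps of $\T^\Z$:
\begin{equation}\label{helmet}
(x_n)\mapsto(x_{n+1}),\qquad (x_n)\mapsto(-x_n-x_{n+1}),\qquad (x_n)\mapsto(2x_n).
\end{equation}
As far as we know, it has remained open whether Rudolph's theorem holds for such actions. On the topological side, Tsukamoto \cite{Tsu22} computed the mean Hausdorff dimension and the metric mean dimension of closed subsets of $\T^\N$ invariant under the shift and $\times a$. These sets can be fractal, in the sense that their topological mean dimension is smaller. One may ask whether a second independent map rules this out, as it does on the circle.

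\smallskip

Throughout, $k\ge1$ and $a\ge2$ are integers, $X=\T^{\Z^k}$, and $m$ is the Haar measure of $X$. Put $R=\Z[t_1^{\pm1},\dots,t_k^{\pm1}]$. Every $g=\sum_v g_vt^v\in R$ defines a \emph{linear cellular automaton}
\[
S_g:X\to X,\qquad (S_gx)_n=\sum_{v\in\Z^k}g_vx_{n+v}.
\]
These maps commute. They include the shifts $\sigma^v=S_{t^v}$ and the multiplication $T=S_a$. Let $\cM$ be the set of Borel probability measures on $X$ invariant under $\sigma$ and $T$. For $\mu\in\cM$, let $h(\mu)\in[0,\log a]$ be the entropy of the $\Z^k\times\Z_+$-action $(\sigma,T)$.

We call $f\in R$ \emph{spanning} if $\supp f-\supp f$ generates $\Z^k$. We call $f$ \emph{independent} if it has at least two terms, or if $f=bt^v$ with $b\ne0$ and $\log|b|/\log a\notin\Q$. Spanning polynomials are independent.

\smallskip

Our results, in the order in which they are proved, are the following.
\begin{enumerate}
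\item Theorem~\ref{thmA} is an equidistribution theorem for the iterates of $S_f$. It corresponds to the theorem of \cite{JR95}, but it needs no arithmetic condition on the coefficients of $f$.
\item Theorem~\ref{thmB} determines exactly the automata for which Rudolph's theorem holds on $X$. It applies in particular to \eqref{helmet}.
\item Theorem~\ref{thmC} shows that jointly invariant closed sets are never fractal in the sense of mean dimension.
\end{enumerate}

\subsection*{Statements of the main results and strategy}

The three theorems have a common proof. We attach to each $T$-ergodic component of a measure a space $V$ of characters, which have zero entropy relative to every half-space of coordinates. Proposition~\ref{decay} gives Fourier decay for the characters outside $V$. Lemma~\ref{algebra} uses Poincar\'e recurrence to show that $V$ is invariant under every shift in $\supp f-\supp f$. Proposition~\ref{space} combines these facts with a bound on the size of $V$ in terms of entropy.

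\begin{theorem}\label{thmA}
Let $f\in R$ be spanning. Let $\mu\in\cM$ be ergodic for the action $(\sigma,T)$, with $h(\mu)>0$. Then $S_f^n\mu\to m$ in the weak$^*$ topology as $n\to\infty$ along a set of density one.
\end{theorem}

The second result concerns measures which are also invariant under the automaton.

\begin{theorem}\label{thmB}
For $0\neq f\in R$ the following are equivalent.
\begin{enumerate}
\item $f$ is spanning.
\item If $\mu$ is invariant and ergodic for the joint action of $\sigma$, $T$ and $S_f$, and $h(\mu)>0$, then $\mu=m$.
\end{enumerate}
\end{theorem}

\begin{remark}
Take $k=1$, $a=2$, $f=-1-t$ and pass to natural extensions. We find that Haar measure is the only ergodic measure of the space helmet for which the $\Z^2$-action generated by $u_1$ and $u_3$ has positive entropy. Corollary~\ref{modules} gives a version of Theorem~\ref{thmB} for arbitrary algebraic $\Z^k$-actions.
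\end{remark}

\begin{remark}
We prove nothing about measures with $h(\mu)=0$, and there are many of them. For example, $S_{1+t}$ acts as $\times2$ on the circle of constant sequences. So for $a=3$ a classification of these measures would settle Furstenberg's $\times2,\times3$ conjecture.
\end{remark}

For the third result we use the metric $d(x,y)=\sum_v2^{-|v|}\|x_v-y_v\|$ on $X$. Here $|v|$ is the $\ell^1$ norm and $\|\cdot\|$ is the distance to $\Z$. We write $\htop(Y)$ for the topological entropy of the action $(\sigma,T)$ on $Y$.

\begin{theorem}\label{thmC}
Let $f\in R$ be independent. Let $Y\subset X$ be non-empty, closed and shift invariant, with $TY\subset Y$ and $S_fY\subset Y$. Then the metric mean dimension of $Y$ exists, and
\[
\mdim(Y,\sigma)=\mdim_{\mathrm M}(Y,\sigma,d)=\frac{\htop(Y)}{\log a}.
\]
If $f$ is spanning, then either $Y=X$ or these numbers are zero.
\end{theorem}

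\begin{remark}
The second equality does not need $f$. For the one-sided shift it is Tsukamoto's theorem \cite{Tsu22}. The first equality is the new one, and it fails without $f$: if $a=3$ and $K$ is the middle third Cantor set, then $K^{\Z^k}$ has mean dimension $0$ and metric mean dimension $\log2/\log3$. For $k=1$ the mean Hausdorff dimension has the same value, since it lies between the other two \cite{LT19}.
\end{remark}

\subsection*{Further comments}

Over finite alphabets, convergence of the iterates of a linear automaton to Haar measure goes back to Lind \cite{Lin84}; see also Pivato and Yassawi \cite{PY02}. Rigidity theorems in that setting were proved by Host, Maass and Mart\'inez \cite{HMM03} and by Einsiedler \cite{Ein04}. The closest finite dimensional relative of Theorem~\ref{thmC} is the theorem of Meiri and Peres \cite{MP99} that bi-invariant sets have integer Hausdorff dimension.

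When $f$ is a monomial, every coordinate torus $\T^F$ is a factor for $T$ and $S_f$ (after a shift), and Theorem~\ref{thmC} can also be approached through \cite{EL22}. When $f$ has two or more terms, $S_f$ has no non-trivial finite dimensional torus as an algebraic factor, and that route is closed. We work instead relative to a half-space of coordinates, modulo which $f$ acts as a scalar times a unipotent operator.

Three ideas in the proof are borrowed. Rescaling by $T$ and then averaging Fourier coefficients over the remaining scale comes from Hochman's proof of Host's theorem \cite{Hoc22}. Extracting the fastest term of a unipotent orbit is the principle of polynomial divergence used by Ratner \cite{Rat91}. The interpolation in the exponent in Lemma~\ref{algebra} is a formal version of Skolem's method for linear recurrences.

\subsection*{Two remaining problems}

The exceptional set of times in Theorem~\ref{thmA} comes from an average over scales. We do not know whether it is needed.

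\begin{question}
Does $S_f^n\mu$ converge to $m$ along the full sequence?
\end{question}

Our argument uses that $T$ is multiplication by an integer, so that every half-space of coordinates is a factor for $T$.

\begin{question}
Does Theorem~\ref{thmB} have an analogue in which $T$ is replaced by a second linear cellular automaton?
\end{question}

\subsection*{Organization of the paper}

Section~\ref{prelim} contains the facts on entropy and mean dimension that we need. Section~\ref{secA} proves Propositions~\ref{decay} and \ref{space} and deduces Theorem~\ref{thmA}. Section~\ref{secB} proves Theorem~\ref{thmB} and extends it to other algebraic actions. Section~\ref{secC} proves Theorem~\ref{thmC}, by finding large subgroups inside $Y$.

\section{Preliminaries}\label{prelim}

We use the standard properties of entropy relative to an invariant $\sigma$-algebra: the Pinsker formula, the Shannon--McMillan theorem and the ergodic decomposition. See \cite{Dow11} for background. We write $e(s)=\exp(2\pi is)$.

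\subsection{The solenoid and its digits}\

The dual group of $X$ is $R$, with the pairing $\langle g,x\rangle=\sum_vg_vx_v$. Put $\widehat\mu(g)=\int e(\langle g,x\rangle)\,d\mu(x)$. The Fourier coefficient of $S_f^n\mu$ at $\chi\in R$ is $\widehat\mu(f^n\chi)$.

Let $\Omega$ be the dual group of $R_a=R[1/a]$. It is the natural extension of $X$ with respect to $T$, so $T$ is invertible on $\Omega$. Each $\mu\in\cM$ has a unique invariant lift to $\Omega$, which we again call $\mu$. Lifting preserves entropy and ergodicity.

For $\chi\in R_a$ let $y_\chi(x)\in[0,1)$ represent $\langle\chi,x\rangle$, and let $\alpha_\chi$ be the partition of $\Omega$ according to the digit $\lfloor ay_\chi\rfloor$. For a finite partition $\beta$ put
\[
\beta^n=\bigvee_{0\le i<n}T^{-i}\beta,\qquad \beta^-=\bigvee_{i<0}T^{-i}\beta .
\]
Thus $\alpha_\chi^n$ is the partition according to $\lfloor a^ny_\chi\rfloor$. For $l\ge0$ we have $a^ly_{a^{-l}\chi}=z+y_\chi$, where the integer $z$ is $\alpha_\chi^-$-measurable. Consequently, for every $\xi\in\Z[1/a]$,
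\begin{equation}\label{digits}
e(\langle\xi\chi,x\rangle)=\theta(x)\,e(\xi y_\chi(x)),\qquad\text{where $|\theta|=1$ and $\theta$ is $\alpha_\chi^-$-measurable.}
\end{equation}

\subsection{Relative entropy of characters}\

For a $\Z[1/a]$-submodule $L\subset R_a$, let $\cB_L$ be the $\sigma$-algebra generated by the characters in $L$. It satisfies $T^{-1}\cB_L=\cB_L$. For a $T$-invariant probability measure $\nu$ on $\Omega$ and $\chi\in R_a$, put
\[
\rho_\nu(\chi|L)=\lim_{n\to\infty}\frac1nH_\nu(\alpha_\chi^n|\cB_L)=H_\nu(\alpha_\chi|\alpha_\chi^-\vee\cB_L)\in[0,\log a],
\]
and let $D_\nu(L)=\{\chi\in R_a:\rho_\nu(\chi|L)=0\}$. This set increases with $L$.

\begin{lemma}\label{group}
\begin{enumerate}
\item $D_\nu(L)$ is a subgroup containing $L$. If $N\chi\in D_\nu(L)$ for an integer $N\ge1$, then $\chi\in D_\nu(L)$.
\item If $\chi_1,\dots,\chi_r\in D_\nu(L)$ and $L'=L+\sum_i\Z[1/a]\chi_i$, then $D_\nu(L')=D_\nu(L)$.
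\end{enumerate}
\end{lemma}

\begin{proof}
(1) Clearly $L\subset D_\nu(L)$. An atom of $\alpha_\chi^n\vee\alpha_{\chi'}^n$ meets at most two atoms of $\alpha^n_{\chi-\chi'}$. An atom of $\alpha_{N\chi}^n$ meets at most $2N$ atoms of $\alpha_\chi^n$. These bounds do not depend on $n$, and the assertions follow.

(2) Put $\beta=\bigvee_i\alpha_{\chi_i}$. Then $h_\nu(T,\beta|\cB_L)=0$ and $\cB_{L'}=\cB_L\vee\bigvee_{i\in\Z}T^i\beta$. By the Pinsker formula,
\[
\rho_\nu(\chi|L)\le h_\nu(T,\alpha_\chi\vee\beta|\cB_L)=h_\nu(T,\beta|\cB_L)+\rho_\nu(\chi|L')=\rho_\nu(\chi|L').\qedhere
\]
\end{proof}

The next lemma says that positive relative entropy survives conditioning on the earlier digits of finitely many other characters.

\begin{lemma}\label{nonatomic}
Let $\nu$ be $T$-ergodic and let $\chi_0,\dots,\chi_j\in R_a$, with $\chi_j\notin D_\nu(L)$. Put $\cC=\cB_L\vee\bigvee_{i\le j}\alpha_{\chi_i}^-$. Then the conditional law of $y_{\chi_j}$ given $\cC$ almost surely has no atoms.
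\end{lemma}

\begin{proof}
Write $\alpha=\alpha_{\chi_j}$ and $\beta=\bigvee_{i\le j}\alpha_{\chi_i}$, so that $\cC=\cB_L\vee\beta^-$. Let $I_n$ and $J_n$ be the conditional information functions of $\alpha^n$ given $\cC$ and given $\cB_L$, respectively. By the relative Shannon--McMillan theorem, $J_n/n\to\rho_\nu(\chi_j|L)>0$ in $L^1(\nu)$. Since $\beta$ refines $\alpha$,
\[
\E(J_n-I_n)\le H_\nu(\beta^n|\cB_L)-H_\nu(\beta^n|\cC)=H_\nu(\beta^n|\cB_L)-n\,h_\nu(T,\beta|\cB_L)=o(n).
\]
On the other hand,
\[
\E(I_n-J_n)^+\le\E\exp(I_n-J_n)\le\sum_{A\in\alpha^n}\E\,\nu(A|\cB_L)=1 .
\]
Hence $\|I_n-J_n\|_1=o(n)$, and $I_n/n$ has a positive constant limit in $L^1$. The sequence $I_n$ is non-decreasing, so $I_n\to\infty$ almost everywhere. The conditional mass of the point $y_{\chi_j}(x)$ is $\lim_n\exp(-I_n(x))$, and so it is zero for almost every $x$.
\end{proof}

Fix an injective homomorphism $\varphi:\Z^k\to\R$. For $c\in\R$ let $L_c$ be the $\Z[1/a]$-span of the monomials $t^v$ with $\varphi(v)\ge c$. Define $L_{>c}$ in the same way with $\varphi(v)>c$.

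The partition $\alpha_1$ generates under $(\sigma,T)$. The set $\{(v,i):\varphi(v)>0\}\cup\{(0,i):i<0\}$ is the past of an invariant total order on $\Z^{k+1}$. The entropy of a generator equals its conditional entropy given such a past (see \cite{HXY15}), so $h(\mu)=\rho_\mu(1|L_{>0})$.

Let $\mu=\int\nu_x\,d\mu(x)$ be the decomposition of $\mu\in\cM$ into $T$-ergodic measures on $\Omega$. Then $\nu_{Tx}=\nu_x$ and $\nu_{\sigma^vx}=\sigma^v\nu_x$ almost everywhere. By shift invariance,
\begin{equation}\label{entropy}
h(\mu)=\int\rho_{\nu_x}(t^v|L_{>\varphi(v)})\,d\mu(x)\qquad\text{for every }v\in\Z^k .
\end{equation}

Multiplying $f$ by a monomial $t^v$ changes neither the hypotheses nor the conclusions of our theorems. We therefore assume from now on that
\begin{equation}\label{normal}
f=b+u,\qquad b\in\Z\setminus\{0\},\qquad \varphi>0\text{ on }\supp u .
\end{equation}
Then $f$ is spanning if and only if $\supp u$ generates $\Z^k$.

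\subsection{Mean dimensions}\

For finite $F\subset\Z^k$ put $d_F(x,y)=\max_{v\in F}d(\sigma^vx,\sigma^vy)$, and let $F_n=[-n,n]^k\cap\Z^k$. Let $\Widim_\varepsilon(Y,d_F)$ be the least dimension of a compact polyhedron which receives a continuous map from $Y$ with fibres of $d_F$-diameter less than $\varepsilon$. Let $\#(Y,d_F,\varepsilon)$ be the least size of an open cover of $Y$ by sets of $d_F$-diameter less than $\varepsilon$. Then
\[
\mdim(Y,\sigma)=\lim_{\varepsilon\to0}\lim_{n\to\infty}\frac{\Widim_\varepsilon(Y,d_{F_n})}{|F_n|},\qquad
\mdim_{\mathrm M}(Y,\sigma,d)=\lim_{\varepsilon\to0}\lim_{n\to\infty}\frac{\log\#(Y,d_{F_n},\varepsilon)}{|F_n|\log(1/\varepsilon)} .
\]
The upper and lower metric mean dimensions $\overline{\mdim}_{\mathrm M}$ and $\underline{\mdim}_{\mathrm M}$ are defined with $\limsup$ and $\liminf$ in $\varepsilon$. We use three known facts.
\begin{enumerate}
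\item[(F1)] $\mdim\le\underline{\mdim}_{\mathrm M}$ (Lindenstrauss and Weiss \cite{LW00}).
\item[(F2)] A closed ball of radius $s$ in an $r$-dimensional normed space has $\Widim_\varepsilon=r$ for $0<\varepsilon<s$ (Gromov \cite[\S1.1]{Gro99}).
\item[(F3)] $\htop(Y)$ is the supremum of $h(\mu)$ over the $\mu\in\cM$ supported on $Y$ (Misiurewicz \cite{Mis76}).
\end{enumerate}
The following estimate is the easy half of Tsukamoto's theorem \cite{Tsu22}. We repeat his argument for $\Z^k$.

\begin{lemma}\label{upper}
If $Y$ is closed, shift invariant and $TY\subset Y$, then $\overline{\mdim}_{\mathrm M}(Y,\sigma,d)\le\htop(Y)/\log a$.
\end{lemma}

\begin{proof}
Let $\cU$ be a finite open cover of $Y$ by sets on which $x_0$ varies by less than $1/(2a)$. Let $N(n,l)$ be the least size of a subcover of $\bigvee_{v\in F_n,\,0\le i<l}\sigma^{-v}T^{-i}\cU$, and put $h_l=\lim_n|F_n|^{-1}\log N(n,l)$. By subadditivity, $h_l/l$ converges to the entropy of $\cU$, which is at most $\htop(Y)$.

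If $\|a^is\|<1/(2a)$ for $0\le i<l$, then $\|s\|<a^{-l}$. So for each $\varepsilon$ there are $l=\log(1/\varepsilon)/\log a+O(1)$ and $r=r(\varepsilon)$ such that $\#(Y,d_{F_n},\varepsilon)\le N(n+r,l)$ for all $n$. Let $n\to\infty$ and then $\varepsilon\to0$.
\end{proof}

\section{Proof of Theorem \ref{thmA}}\label{secA}

The analytic input is Proposition~\ref{decay}. It turns positive entropy relative to a half-space into decay of Fourier coefficients. We first record an elementary estimate.

\begin{lemma}\label{scales}
Let $s_n=n\vartheta+\kappa\log n+c+o(1)$, where $\kappa\ge1/\log a$, or $\kappa=0$ and $\vartheta\notin\Q$. For every Riemann integrable $\Psi:\T\to[0,\infty)$,
\[
\limsup_{N\to\infty}\frac1N\sum_{n\le N}\Psi(s_n)\le(1+\log a)\int_\T\Psi .
\]
\end{lemma}

\begin{proof}
By approximation from above we may assume that $\Psi$ is continuous. Suppose that $\vartheta$ is irrational. Then $H^{-1}\sum_{i<H}\Psi(s+i\vartheta)\to\int\Psi$ uniformly in $s$, while $s_{n+i}-s_n\to i\vartheta$ for each fixed $i$. So the averages converge to $\int\Psi$.

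Suppose that $\vartheta$ is rational with denominator $q$. On a residue class modulo $q$ we have $s_n=c'+\kappa\log n+o(1)$ in $\T$. The average over this class differs by $o(1)$ from
\[
\frac1N\int_0^N\Psi(c'+\kappa\log s)\,ds=\int_0^\infty\Psi(c'+\kappa\log N-\kappa\tau)\exp(-\tau)\,d\tau .
\]
Cutting the range of $\tau$ into intervals of length $1/\kappa$ bounds this by
\[
\frac{1/\kappa}{1-\exp(-1/\kappa)}\int\Psi\le\Bigl(1+\frac1\kappa\Bigr)\int\Psi .\qedhere
\]
\end{proof}

\begin{prop}\label{decay}
Let $f=b+u$ be as in \eqref{normal}, let $\nu$ be a $T$-ergodic measure on $\Omega$, and let $\chi\in R$ and $c\in\R$. Assume one of the following:
\begin{enumerate}
\item[(a)] $u^j\chi\notin D_\nu(L_c)$ for some $j\ge1$;
\item[(b)] $u=0$, $\log|b|/\log a\notin\Q$ and $\chi\notin D_\nu(L_c)$.
\end{enumerate}
Then
\begin{equation}\label{cesaro}
\lim_{N\to\infty}\frac1N\sum_{n\le N}|\widehat\nu(f^n\chi)|=0 .
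\end{equation}
\end{prop}

\begin{proof}
Put $\chi_i=u^i\chi$ for $i\ge0$. Since $\varphi>0$ on $\supp u$, we have $\chi_i\in L_c$ for all large $i$. Let $j$ be the largest index with $\chi_j\notin D_\nu(L_c)$. Then $j\ge1$ in case (a), and $j=0$ in case (b). Put
\[
L=L_c+\sum_{i>j}\Z[1/a]\chi_i,\qquad \cC=\cB_L\vee\bigvee_{i\le j}\alpha_{\chi_i}^- .
\]
By Lemma~\ref{group}(2), $\chi_j\notin D_\nu(L)$. By Lemma~\ref{nonatomic}, the conditional law of $y_{\chi_j}$ given $\cC$ has no atoms. Define the even continuous function
\[
\Phi(\xi)=\E\,\bigl|\E\bigl(e(\xi y_{\chi_j})\,\big|\,\cC\bigr)\bigr|,\qquad\xi\in\R .
\]
Wiener's lemma for the conditional laws and dominated convergence give
\begin{equation}\label{wiener}
\lim_{A\to\infty}\frac1A\int_0^A\Phi(\xi)\,d\xi=0 .
\end{equation}

Fix an integer $K\ge1$. For $n\ge j$ choose $l(n)\in\Z$ so that the numbers
\[
\xi_{n,i}=a^{-l(n)}\binom ni b^{n-i}\in\Z[1/a],\qquad0\le i\le j,
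\]
satisfy $a^K\le|\xi_{n,j}|<a^{K+1}$. For $i<j$ the ratio $\xi_{n,i}/\xi_{n,j}$ is $O(1/n)$, so $\xi_{n,i}\to0$. By the binomial theorem,
\[
a^{-l(n)}f^n\chi\in\sum_{i\le j}\xi_{n,i}\chi_i+L .
\]
Together with \eqref{digits} this gives
\[
e(\langle a^{-l(n)}f^n\chi,x\rangle)=\theta_n(x)\,e\Bigl(\sum_{i\le j}\xi_{n,i}y_{\chi_i}(x)\Bigr),
\]
where $\theta_n$ is $\cC$-measurable and $|\theta_n|=1$. We integrate, conditioning first on $\cC$. Since $\nu$ is $T$-invariant,
\[
|\widehat\nu(f^n\chi)|=|\widehat\nu(a^{-l(n)}f^n\chi)|\le\Phi(\xi_{n,j})+2\pi\sum_{i<j}|\xi_{n,i}|=\Phi(\xi_{n,j})+o(1).
\]

Now $|\xi_{n,j}|=a^{K+\{s_n\}}$, where $\{\cdot\}$ is the fractional part and
\[
s_n=\log_a\Bigl(\binom nj|b|^{n-j}\Bigr)=n\frac{\log|b|}{\log a}+\frac j{\log a}\log n+\mathrm{const}+o(1).
\]
Lemma~\ref{scales} applies in both cases, with $\Psi(s)=\Phi(a^{K+\{s\}})$. Therefore
\[
\limsup_{N\to\infty}\frac1N\sum_{n\le N}|\widehat\nu(f^n\chi)|\le(1+\log a)\int_0^1\Phi(a^{K+s})\,ds\le\frac{1+\log a}{a^K\log a}\int_0^{a^{K+1}}\Phi(\xi)\,d\xi .
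\]
By \eqref{wiener} the right-hand side tends to $0$ as $K\to\infty$.
\end{proof}

It remains to see for which characters the hypothesis of Proposition~\ref{decay} holds. The difficulty is that $\mu$ need not be ergodic for $T$ alone, so the answer may depend on the component $\nu_x$.

Let $P=\Q[t_1^{\pm1},\dots,t_k^{\pm1}]$, and let $P_c$ be the $\Q$-span of the $t^v$ with $\varphi(v)\ge c$. Call a subspace $V\subset P$ \emph{closed} if $V=\bigcap_c(V+P_c)$. Call $w\in P$ \emph{small} if $\varphi>0$ on $\supp w$. Every non-zero element of $P$ has the form $\gamma t^v(1+w)$ with $\gamma\in\Q\setminus\{0\}$ and $w$ small. We call $v$ its \emph{leading exponent}.

\begin{lemma}\label{algebra}
Let $V\subset P$ be a closed subspace, and let $0\ne u\in P$ satisfy $uV\subset V$. Assume that
\begin{equation}\label{recurrent}
\text{for all $\psi\in V$ and $v\in\Z^k$, we have $t^{-jv}\psi\in V$ for infinitely many $j\ge1$.}
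\end{equation}
Then:
\begin{enumerate}
\item $t^vV=V$ for every $v\in\supp u$;
\item if $\chi\in P$ and $u\chi\in V$, then $\chi\in V$;
\item if $\supp u$ generates $\Z^k$, then $V=\{0\}$ or $V=P$.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with an observation:
\begin{equation}\label{divide}
\text{if $w$ is small, $wV\subset V$ and $(1+w)\psi\in V$, then $\psi\in V$.}
\end{equation}
Indeed, $\psi-(-w)^N\psi=\sum_{i<N}(-w)^i(1+w)\psi\in V$. For each $c$ we have $w^N\psi\in P_c$ when $N$ is large, and $V$ is closed.

(1) Write $u=\gamma t^v(1+w)$ with $w$ small, and let $\psi\in V$. By \eqref{recurrent}, for infinitely many $j\ge1$,
\[
\sum_{i\ge0}\binom ji w^i\psi=(1+w)^j\psi=\gamma^{-j}u^j\,t^{-jv}\psi\in V .
\]
Fix $c$. Modulo $V+P_c$ only a bounded number of terms on the left survive. The left-hand side is thus a polynomial in $j$ with values in $P/(V+P_c)$, and it has infinitely many zeros. All its coefficients in the basis $\binom ji$ vanish, so $w\psi\in V+P_c$. As $c$ is arbitrary, $wV\subset V$.

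Next, $(1+w)t^v\psi=\gamma^{-1}u\psi\in V$, so $t^v\psi\in V$ by \eqref{divide}. Thus $t^vV\subset V$. Taking $j$ as in \eqref{recurrent}, we also get $t^{-v}\psi=t^{(j-1)v}t^{-jv}\psi\in V$. Hence $t^vV=V$.

The polynomial $u-\gamma t^v$ now preserves $V$ and has one term fewer than $u$. Assertion (1) follows by induction on the number of terms.

(2) With the same notation, $(1+w)\chi=\gamma^{-1}t^{-v}u\chi\in V$. Apply \eqref{divide}.

(3) By (1), $V$ is an ideal of $P$. If it is non-zero, it contains $1+w'$ for some small $w'$. Then $1\in V$ by \eqref{divide}.
\end{proof}

For a $T$-invariant measure $\nu$ on $\Omega$, let $V(\nu)$ be the set of $\psi\in P$ such that
\[
Nu^j\psi\in D_\nu(L_c)\qquad\text{for all $j\ge0$ and all $c\in\R$,}
\]
where $N\ge1$ is an integer with $N\psi\in R$. By Lemma~\ref{group}(1), this condition does not depend on $N$, and $V(\nu)$ is a $\Q$-subspace. Clearly $uV(\nu)\subset V(\nu)$. The subspace is closed, because $uP_c\subset P_c$ and $P_c\cap R\subset L_c\subset D_\nu(L_c)$. Finally, $\rho_{\sigma^v\nu}(\chi|L_c)=\rho_\nu(t^v\chi|L_{c+\varphi(v)})$, and so
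\begin{equation}\label{equivariant}
\psi\in V(\sigma^v\nu)\iff t^v\psi\in V(\nu).
\end{equation}
For finite $F\subset\Z^k$ let $P[F]$ be the $\Q$-span of the $t^v$ with $v\in F$.

\begin{prop}\label{space}
Let $f$ be independent, let $\mu\in\cM$, and put $V_x=V(\nu_x)$.
\begin{enumerate}
\item For almost every $x$, \eqref{cesaro} holds for $\nu=\nu_x$ and every $\chi\in R\setminus V_x$.
\item If $f$ is spanning, then $V_x=\{0\}$ or $V_x=P$ for almost every $x$.
\item For every finite $F\subset\Z^k$,
\[
\int\dim_\Q\bigl(P[F]/(V_x\cap P[F])\bigr)\,d\mu(x)\ge|F|\,\frac{h(\mu)}{\log a}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
For $\psi\in P$ the set $\{x:\psi\in V_x\}$ is measurable, since it suffices to test integer values of $c$. Apply the Poincar\'e recurrence theorem to this set and the map $\sigma^{-v}$. There are only countably many pairs $(\psi,v)$, so \eqref{equivariant} shows that $V_x$ satisfies \eqref{recurrent} for almost every $x$. Assertion (2) is now Lemma~\ref{algebra}(3).

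For (1), let $\chi\in R\setminus V_x$. If $u\ne0$, then $u\chi\notin V_x$ by Lemma~\ref{algebra}(2), and case (a) of Proposition~\ref{decay} applies for some $c$. If $u=0$, then case (b) applies for some $c$.

For (3), note that by Gaussian elimination $\dim(V_x\cap P[F])$ is the number of leading exponents of the non-zero elements of $V_x\cap P[F]$. Suppose that $v$ is the leading exponent of some $\psi\in V_x$. We may assume that $\psi\in R$. Then $\psi\in D_{\nu_x}(L_{>\varphi(v)})$, and $\psi$ is congruent to a non-zero integer multiple of $t^v$ modulo $L_{>\varphi(v)}$. By Lemma~\ref{group}(1), $\rho_{\nu_x}(t^v|L_{>\varphi(v)})=0$. Since $\rho\le\log a$, we obtain
\[
\dim\bigl(P[F]/(V_x\cap P[F])\bigr)\ge\frac1{\log a}\sum_{v\in F}\rho_{\nu_x}(t^v|L_{>\varphi(v)}).
\]
Integrate and use \eqref{entropy}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
By \eqref{equivariant}, the set $\{x:V_x=P\}$ is invariant under $\sigma$ and $T$, so its measure is $0$ or $1$. Proposition~\ref{space}(3) with $F=\{0\}$ excludes the value $1$, because $h(\mu)>0$. By Proposition~\ref{space}(2), $V_x=\{0\}$ almost everywhere. Proposition~\ref{space}(1) and dominated convergence now give, for every $0\ne\chi\in R$,
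\[
\frac1N\sum_{n\le N}|\widehat\mu(f^n\chi)|\le\int\frac1N\sum_{n\le N}|\widehat{\nu_x}(f^n\chi)|\,d\mu(x)\longrightarrow0 .
\]
Enumerate the non-zero characters as $\chi^{(1)},\chi^{(2)},\dots$. The bounded non-negative sequence $\sum_i2^{-i}|\widehat\mu(f^n\chi^{(i)})|$ tends to $0$ in the Ces\`aro sense. It therefore tends to $0$ along a set of density one. Along this set all non-trivial Fourier coefficients of $S_f^n\mu$ tend to $0$, which means that $S_f^n\mu\to m$.
\end{proof}

\section{Proof of Theorem \ref{thmB}}\label{secB}

A measure as in Theorem~\ref{thmB} need not be ergodic for $(\sigma,T)$, so we apply Theorem~\ref{thmA} to its components. Note that $S_f$ preserves $m$, since multiplication by $f\ne0$ is injective on $R$.

\begin{proof}[Proof of Theorem~\ref{thmB}]
Assume (1), and let $\mu$ be as in (2). Let $\mu=\int\mu_\omega\,d\omega$ be its ergodic decomposition for $(\sigma,T)$. Since $h(\mu)=\int h(\mu_\omega)\,d\omega$, the set $W=\{\omega:h(\mu_\omega)>0\}$ has measure $p>0$. For continuous $G\ge0$ on $X$, the $S_f$-invariance of $\mu$ and Theorem~\ref{thmA} give
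\[
\int G\,d\mu\ \ge\ \int_W\frac1N\sum_{n\le N}\Bigl(\int G\,dS_f^n\mu_\omega\Bigr)d\omega\ \longrightarrow\ p\int G\,dm .
\]
Thus $\mu\ge pm$. Both measures are invariant under $\sigma$, $T$ and $S_f$, and $\mu$ is ergodic for this action. Hence $\mu=m$.

Conversely, suppose that $f$ is not spanning. By \eqref{normal}, $\supp f$ lies in a proper subgroup of $\Z^k$, and hence in a proper subgroup $\Lambda$ of finite index. For a coset $C$ of $\Lambda$ let $m_C$ be the Haar measure of $\{x\in X:x_v=0\text{ for }v\notin C\}$. Each $m_C$ is invariant under $T$ and $S_f$, and is ergodic for the shifts in $\Lambda$. The other shifts permute these measures transitively. Their average is therefore invariant and ergodic, and it is different from $m$. Its entropy is $\log a/[\Z^k:\Lambda]>0$, so (2) fails.
\end{proof}

Let $M$ be a countable $R$-module and $Z$ its dual group. Multiplication by $g\in R$ on $M$ is dual to an endomorphism $S_g$ of $Z$, and we define $\sigma$ and $T$ on $Z$ as before. Every algebraic $\Z^k$-action on a compact metrizable abelian group has this form.

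\begin{corollary}\label{modules}
Let $f$ be spanning, and let $\mu$ be a probability measure on $Z$ which is invariant and ergodic for the joint action of $\sigma$, $T$ and $S_f$. Then there is a closed invariant subgroup $H\subset Z$ such that $\mu$ is invariant under translation by $H$, and the image of $\mu$ in $Z/H$ has zero entropy for $(\sigma,T)$.
\end{corollary}

\begin{proof}
For $\chi\in M$ the map $\pi_\chi:Z\to X$, $z\mapsto(\langle t^v\chi,z\rangle)_v$, commutes with every $S_g$. Put $M_0=\{\chi\in M:h(\pi_\chi\mu)=0\}$. We have $\pi_{g\chi}=S_g\pi_\chi$ and $\pi_{\chi+\chi'}=\pi_\chi+\pi_{\chi'}$. Zero entropy passes to factors and joinings, so $M_0$ is a submodule. Let $H$ be its annihilator.

If $\chi\notin M_0$, then $\pi_\chi\mu=m$ by Theorem~\ref{thmB}, and so $\widehat\mu(\chi)=0$. Thus $\mu$ is invariant under $H$. The factor $Z/H$ is generated by the zero entropy factors $\pi_\chi$ with $\chi\in M_0$, so it has zero entropy.
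\end{proof}

\section{Proof of Theorem \ref{thmC}}\label{secC}

We need a lower bound for the topological mean dimension. The next proposition obtains it, at a fixed scale, from a coset of a subgroup contained in $Y$.

\begin{prop}\label{width}
Let $f$ and $Y$ be as in Theorem~\ref{thmC}, and let $\mu\in\cM$ be supported on $Y$. For every finite $F\subset\Z^k$ and $0<\varepsilon<1/4$,
\[
\Widim_\varepsilon(Y,d_F)\ge|F|\,\frac{h(\mu)}{\log a}.
\]
\end{prop}

\begin{proof}
By Proposition~\ref{space} we can choose $x\in\Omega$ with three properties. First, the projection $\nu$ of $\nu_x$ to $X$ is supported on $Y$. Second, \eqref{cesaro} holds for every $\chi\in R\setminus V_x$. Third,
\[
r:=\dim_\Q\bigl(P[F]/(V_x\cap P[F])\bigr)\ge|F|\,h(\mu)/\log a .
\]
Let $\eta$ be a weak$^*$ limit point of the measures $N^{-1}\sum_{n\le N}S_f^n\nu$. It is supported on $Y$, and $\widehat\eta$ vanishes on $R\setminus V_x$. So $\eta$ is invariant under translation by the annihilator $H\subset X$ of $V_x\cap R$. In particular $y+H\subset Y$ for any point $y$ in the support of $\eta$.

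Consider the real vector space
\[
E=\Bigl\{w\in\R^{\Z^k}:\sum_v\psi_vw_v=0\text{ for all }\psi\in V_x\Bigr\}=\operatorname{Hom}_\Q(P/V_x,\R).
\]
Reduction modulo $1$ maps $E$ into $H$. Every $\Q$-linear map from $P[F]/(V_x\cap P[F])$ to $\R$ extends to $P/V_x$. Hence the restriction of $E$ to the coordinates in $F$ is a subspace $E_F\subset\R^F$ of dimension $r$. Choose a linear section $s:E_F\to E$ of the restriction map.

Let $B=\{w\in E_F:\|w\|_\infty\le1/4\}$. The map $\iota:B\to Y$ given by $\iota(w)=y+s(w)\bmod1$ is continuous. For $w,w'\in B$,
\[
d_F(\iota(w),\iota(w'))\ge\max_{v\in F}\|w_v-w'_v\|=\|w-w'\|_\infty ,
\]
since $|w_v-w_v'|\le1/2$. Therefore $\Widim_\varepsilon(Y,d_F)\ge\Widim_\varepsilon(B,\|\cdot\|_\infty)=r$ by (F2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Proposition~\ref{width} and (F3) give the first inequality below. The second is (F1), and the last is Lemma~\ref{upper}:
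\[
\frac{\htop(Y)}{\log a}\le\mdim(Y,\sigma)\le\underline{\mdim}_{\mathrm M}(Y,\sigma,d)\le\overline{\mdim}_{\mathrm M}(Y,\sigma,d)\le\frac{\htop(Y)}{\log a}.
\]
So all these numbers are equal.

Now let $f$ be spanning and $\htop(Y)>0$. By (F3) and the ergodic decomposition, $Y$ supports an ergodic $\mu\in\cM$ with $h(\mu)>0$. All the measures $S_f^n\mu$ are supported on $Y$, and by Theorem~\ref{thmA} a subsequence of them converges to $m$. Hence $Y=X$.
\end{proof}

\begin{thebibliography}{ELMW01}

\bibitem[Dow11]{Dow11}
T.~Downarowicz.
\newblock {\em Entropy in dynamical systems}.
\newblock Cambridge University Press, Cambridge, 2011.

\bibitem[Ein04]{Ein04}
M.~Einsiedler.
\newblock Invariant subsets and invariant measures for irreducible actions on zero-dimensional groups.
\newblock {\em Bull. London Math. Soc.}, 36:321--331, 2004.

\bibitem[EL22]{EL22}
M.~Einsiedler and E.~Lindenstrauss.
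\newblock Rigidity properties for commuting automorphisms on tori and solenoids.
\newblock {\em Ergodic Theory Dynam. Systems}, 42:691--736, 2022.

\bibitem[ELMW01]{ELMW01}
M.~Einsiedler, D.~Lind, R.~Miles, and T.~Ward.
\newblock Expansive subdynamics for algebraic $\mathbb Z^d$-actions.
\newblock {\em Ergodic Theory Dynam. Systems}, 21:1695--1729, 2001.

\bibitem[Fur67]{Fur67}
H.~Furstenberg.
\newblock Disjointness in ergodic theory, minimal sets, and a problem in Diophantine approximation.
\newblock {\em Math. Systems Theory}, 1:1--49, 1967.

\bibitem[Gro99]{Gro99}
M.~Gromov.
\newblock Topological invariants of dynamical systems and spaces of holomorphic maps. I.
\newblock {\em Math. Phys. Anal. Geom.}, 2:323--415, 1999.

\bibitem[HMM03]{HMM03}
B.~Host, A.~Maass, and S.~Mart\'inez.
\newblock Uniform Bernoulli measure in dynamics of permutative cellular automata with algebraic local rules.
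\newblock {\em Discrete Contin. Dyn. Syst.}, 9:1423--1446, 2003.

\bibitem[Hoc22]{Hoc22}
M.~Hochman.
\newblock A short proof of Host's equidistribution theorem.
\newblock {\em Israel J. Math.}, 251:527--539, 2022.

\bibitem[Hos95]{Hos95}
B.~Host.
\newblock Nombres normaux, entropie, translations.
\newblock {\em Israel J. Math.}, 91:419--428, 1995.

\bibitem[HXY15]{HXY15}
W.~Huang, L.~Xu, and Y.~Yi.
\newblock Asymptotic pairs, stable sets and chaos in positive entropy systems.
\newblock {\em J. Funct. Anal.}, 268:824--846, 2015.

\bibitem[Joh92]{Joh92}
A.~S.~A. Johnson.
\newblock Measures on the circle invariant under multiplication by a nonlacunary subsemigroup of the integers.
\newblock {\em Israel J. Math.}, 77:211--240, 1992.

\bibitem[JR95]{JR95}
A.~Johnson and D.~J. Rudolph.
\newblock Convergence under $\times_q$ of $\times_p$ invariant measures on the circle.
\newblock {\em Adv. Math.}, 115:117--140, 1995.

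\bibitem[KS96]{KS96}
A.~Katok and R.~J. Spatzier.
\newblock Invariant measures for higher-rank hyperbolic abelian actions.
\newblock {\em Ergodic Theory Dynam. Systems}, 16:751--778, 1996.

\bibitem[Lin84]{Lin84}
D.~A. Lind.
\newblock Applications of ergodic theory and sofic systems to cellular automata.
\newblock {\em Phys. D}, 10:36--44, 1984.

\bibitem[LT19]{LT19}
E.~Lindenstrauss and M.~Tsukamoto.
\newblock Double variational principle for mean dimension.
\newblock {\em Geom. Funct. Anal.}, 29:1048--1109, 2019.

\bibitem[LW00]{LW00}
E.~Lindenstrauss and B.~Weiss.
\newblock Mean topological dimension.
\newblock {\em Israel J. Math.}, 115:1--24, 2000.

\bibitem[Mis76]{Mis76}
M.~Misiurewicz.
\newblock A short proof of the variational principle for a $\mathbb Z_+^N$ action on a compact space.
\newblock {\em Ast\'erisque}, 40:147--157, 1976.

\bibitem[MP99]{MP99}
D.~Meiri and Y.~Peres.
\newblock Bi-invariant sets and measures have integer Hausdorff dimension.
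\newblock {\em Ergodic Theory Dynam. Systems}, 19:523--534, 1999.

\bibitem[PY02]{PY02}
M.~Pivato and R.~Yassawi.
\newblock Limit measures for affine cellular automata.
\newblock {\em Ergodic Theory Dynam. Systems}, 22:1269--1287, 2002.

\bibitem[Rat91]{Rat91}
M.~Ratner.
\newblock On Raghunathan's measure conjecture.
\newblock {\em Ann. of Math. (2)}, 134:545--607, 1991.

\bibitem[Rud90]{Rud90}
D.~J. Rudolph.
\newblock $\times2$ and $\times3$ invariant measures and entropy.
\newblock {\em Ergodic Theory Dynam. Systems}, 10:395--406, 1990.

\bibitem[Tsu22]{Tsu22}
M.~Tsukamoto.
\newblock Mean Hausdorff dimension of some infinite dimensional fractals.
\newblock {\em arXiv:2209.00512}, 2022.

\end{thebibliography}

\end{document}
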